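# Vector and axial vector mesons in a nonlocal chiral quark model without quark singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal chiral quark model with wave function renormalization is shown to admit entire form factors for which the quark propagator has neither poles nor cuts and becomes free at large Euclidean momenta. Such form factors can follow a lattice QCD fit to any accuracy, and they do not exist without wave function renormalization. The quark loops for meson masses and decays are then entire functions, with no thresholds and no need for integration prescriptions. We prove that the $\rho$, $\omega$, a$_1$ and $f_1$ mesons appear as real poles, with $m_\rho<m_{{\rm a}_1}$, and that all four masses can be brought to their empirical ranges. All results are analytical.

## I. Introduction

At low energies quantum chromodynamics is often replaced by quark models that share its chiral symmetry. Nonlocal extensions of the Nambu–Jona-Lasinio model [1] are useful in this respect, since their quark propagators can be compared with those found in lattice QCD (LQCD) [2]. Spin-one mesons were studied in this framework in Ref. [3], and a momentum-dependent wave function renormalization (WFR) was included in Ref. [4]. Izzo Villafañe, Gómez Dumm and Scoccola [5] combined both ingredients and obtained a good description of the $\pi$ and $\rho$ mesons from form factors fitted to LQCD.

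Meson masses, however, probe the quark propagator at complex momenta. The form factors of Ref. [5] have cuts, whose treatment requires a prescription, and the loops have a spurious $q\bar q$ threshold at 1264 MeV. No a$_1$ pole is found, so its mass is estimated from a minimum of the inverse propagator or by extrapolation. The $f_1$ lies above the threshold and is also reached by extrapolation. In the later analysis of Ref. [6] the parameters were chosen to keep the a$_1$ below the threshold, which is still present.

A known remedy is to use entire propagators. In the virton model [7] the propagator is the exponential of a polynomial in $\not\!p$, but it does not become free at large momenta. The parametrizations of Ref. [8] are entire, with no such requirement on the inverse propagator, which enters the vertices. Within nonlocal chiral models, Radzhabov and Volkov [9] and, recently, Radzhabov and Shang [10] have made the function $1/[p^2+m(p)^2]$ entire. In both cases $m(p)$ acquires square-root cuts. In Ref. [10] the pion vertex must also be rescaled to keep the pion massless in the chiral limit.

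Here we remove poles and cuts together, from the propagator and from all vertices, keeping the action of Ref. [5] and hence its exact chiral symmetry. To our knowledge this has not been done before. We take the exponential form of the propagator from Ref. [7]. We combine it with the idea, due to Kuz'min and Tomboulis [11], of exponentiating an entire function that behaves as a logarithm at Euclidean momenta. Our reference exponent is also related to the infrared proper-time cutoff of Ref. [12].

In Sect. II we construct the form factors and solve the gap equations. Section III deals with the meson loops and the existence of the spin-one poles. In Sect. IV we make contact with LQCD and work out a one-scale example, and Sect. V contains our conclusions. Two longer derivations are given in Appendixes A and B.

## II. Model

### A. Action and mean field approximation

The Euclidean action is that of Ref. [5],

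$$
S_E=\int d^4X\Big\{\bar\psi(-i\not\!\partial+m_c)\psi-\frac{G_S}{2}\big[j_S^2+\vec j_P^{\,2}+j_M^2\big]-\frac{G_V}{2}\big[\vec j_V^{\,2}+\vec j_A^{\,2}\big]-\frac{G_0}{2}(j_V^0)^2-\frac{G_5}{2}(j_A^0)^2\Big\}. \tag{1}
$$

Each current has the form $\int d^4Y\,\phi(Y)\,\bar\psi(X+Y/2)\,O\,\psi(X-Y/2)$, with the following operators and form factors.

| Current | $j_S,\ \vec j_P$ | $j_M$ | $\vec j_V,\ \vec j_A$ | $j_V^0$ | $j_A^0$ |
|---|---|---|---|---|---|
| $O$ | $1,\ i\gamma_5\vec\tau$ | $i\overleftrightarrow{\not\!\partial}/2\varkappa$ | $\vec\tau\gamma_\mu,\ \vec\tau\gamma_\mu\gamma_5$ | $\gamma_\mu$ | $\gamma_\mu\gamma_5$ |
| $\phi$ | $g$ | $f$ | $h$ | $h_0$ | $h_5$ |

In momentum space all form factors equal one at $p=0$. After bosonization the mean field propagator is

$$
S(p)=\frac{1}{B-A\not\!p}=\sigma_S+\not\!p\,\sigma_V,\qquad A=1-\bar\sigma_2f(p),\qquad B=m_c+\bar\sigma_1g(p), \tag{2}
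$$

where $\not\!p^{\,2}=-p^2$. The WFR and the mass function are $z=1/A$ and $m=B/A$. With $\int_p\equiv\int d^4p/(2\pi)^4$, the gap equations read [4,5]

$$
\bar\sigma_1=8N_cG_S\int_p g\,\sigma_S,\qquad \varkappa^2\bar\sigma_2=-8N_cG_S\int_p p^2f\,\sigma_V . \tag{3}
$$

We replace $\not\!p$ by its eigenvalue $x$, so that $p^2=-x^2$, and define

$$
\Gamma(x)=B-xA,\qquad F(x)=1/\Gamma(x)=\sigma_S+x\,\sigma_V . \tag{4}
$$

Throughout we write $x=b+ik$. Euclidean momenta correspond to $b=0$.

### B. Conditions for the absence of quark poles

Vertices are free of singularities when the form factors are entire functions of $p^2$. The propagator is then entire precisely when $\Gamma$ has no zeros. This excludes the usual choices.

**Result 1.** *Let $A$ and $B$ be entire, with $B$ nonconstant, and let $A\to1$, $B\to m_c$ at large Euclidean momenta. If $A\equiv1$, or if $A$ and $B$ are of finite order, the propagator has infinitely many poles.*

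If $A\equiv1$, consider $Q(x)=-\Gamma(x)/2x$, which satisfies $Q-1=-\Gamma(-x)/2x$. Since $B$ is nonconstant and bounded on a half-line, it is transcendental, and $Q$ has an essential singularity at infinity. By Picard's great theorem, $Q$ takes one of the values 0 and 1 infinitely often. In either case $\Gamma$ has infinitely many zeros.

Suppose instead that $\Gamma$ has finite order and finitely many zeros. Hadamard's theorem gives $\Gamma=P_1e^{P_2}$, with polynomials $P_1$, $P_2$. Since $\Gamma(ik)/(-ik)\to1$, we have $P_2(ik)=O(\ln k)$, so $P_2$ is constant. Then $\Gamma$ is linear and $B$ is constant, contrary to the assumption.

### C. Regular form factors

We therefore need both WFR and infinite order. We measure momenta in units of a scale $\Lambda$ and write $F=e^{\Psi}$, with $\Psi$ entire. Our reference exponent is

$$
\Psi_0(x)=\tfrac12\big[\gamma_E-{\rm Ein}(m_c^2-x^2)\big]+\int_0^xdt\left[m_c\,\frac{1-e^{t^2-m_c^2}}{m_c^2-t^2}+c_0\,e^{t^2}\right], \tag{5}
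$$

where $c_0=\sqrt\pi\,{\rm erfc}\,m_c$ and

$$
{\rm Ein}(w)=\int_0^1\frac{d\tau}{\tau}\,(1-e^{-\tau w})=\gamma_E+\ln w+E_1(w).
$$

The first term of $\Psi_0$ is even in $x$ and the second is odd. The derivative is

$$
\Psi_0'(x)=\frac{1-e^{x^2-m_c^2}}{m_c-x}+c_0\,e^{x^2}. \tag{6}
$$

For $x=ik$ and $k\to\pm\infty$, the even part behaves as $-\frac12\ln(m_c^2+k^2)+o(1)$. The odd part tends to $\pm i\pi/2$, because for $m_c>0$

$$
\int_0^\infty dt\,\frac{m_c\,e^{-t^2-m_c^2}}{m_c^2+t^2}=\frac\pi2\,{\rm erfc}\,m_c ,
$$

while for $m_c=0$ the term $c_0e^{t^2}$ alone gives this limit. Thus $\Psi_0+\ln(m_c-x)\to0$. Integrating Eq. (6) vertically from $b\pm i\infty$, we get

$$
|\Psi_0(x)+\ln(m_c-x)|\le C\,e^{b^2-k^2}\qquad(|k|\ge1). \tag{7}
$$

Here and below $C$ and $c$ denote positive constants, and $\langle k\rangle=1+|k|$.

The general exponent is

$$
\Psi(x)=\Psi_0(x)+\chi_1(x)+x\,\chi_2(x), \tag{8}
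$$

where the $\chi_i$ are even, entire and real for real $x$. For some $n>4$ and every $y$ we require

$$
|\chi_i|+\langle k\rangle|\chi_i'|\le C_y\langle k\rangle^{-n}\qquad(|b|\le y). \tag{9}
$$

The even and odd parts of $\Gamma=e^{-\Psi}$ define the entire functions $B$ and $A$. Adding $\delta_1+x\delta_2$ to $\Psi$, with even $\delta_i$, changes them according to

$$
B\to e^{-\delta_1}\big[B\cosh x\delta_2+xA\sinh x\delta_2\big],\qquad
A\to e^{-\delta_1}\Big[A\cosh x\delta_2+\frac Bx\sinh x\delta_2\Big]. \tag{10}
$$

By Eqs. (6), (7) and (10), $A-1$ obeys a bound of the form (9), and $B-m_c$ obeys it with $n$ replaced by $n-2$.

We call a model *regular* if Eqs. (8) and (9) hold, if $A>1$ and $B>m_c$ at Euclidean momenta, and if $h,h_0,h_5$ are real entire functions of $p^2$ obeying the same type of bound as $B-m_c$. Gaussians are allowed for the latter, and so is the choice $h=g$ of Ref. [5]. Regular models are exhibited in Sect. IV.

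Every regular model is a solution of the action (1). Indeed, set

$$
\bar\sigma_1=B(0)-m_c,\qquad \bar\sigma_2=1-A(0),\qquad g=\frac{B-m_c}{\bar\sigma_1},\qquad f=\frac{1-A}{\bar\sigma_2}.
$$

Then Eqs. (3) hold with the finite, positive constants

$$
\frac1{G_S}=\frac{8N_c}{\bar\sigma_1^2}\int_p(B-m_c)\,\sigma_S,\qquad
\varkappa^2=\frac{8N_cG_S}{\bar\sigma_2^2}\int_pp^2(A-1)\,\sigma_V . \tag{11}
$$

This solution is a global minimum of the mean field potential

$$
\Omega=-4N_c\int_p\ln\frac{p^2(1-\sigma_2f)^2+(m_c+\sigma_1g)^2}{p^2+m_c^2}+\frac{\sigma_1^2+\varkappa^2\sigma_2^2}{2G_S}.
$$

Since $f,g>0$, it suffices to consider $\sigma_1\ge0\ge\sigma_2$. There the argument of the logarithm is concave in the variables $(\sigma_1^2,\sigma_2^2)$. Hence $\Omega$ is convex in these variables, and a stationary point minimizes it.

The inverse pion propagator at $p=0$ is $G_\pi(0)=1/G_S-8N_c\int_pg^2/(p^2A^2+B^2)$ [5]. For $m_c=0$ it vanishes by Eq. (3), so the pion is massless without any rescaling.

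## III. Meson masses and decay constants

### A. Loop functions at timelike momenta

As in Ref. [5], electroweak fields are coupled through the covariant derivative and through parallel transport along straight lines.

**Result 2.** *In a regular model, every one-loop amplitude with two or more external legs, at least one of them a meson, is an entire function of the external momenta. It is given everywhere by the integral over real Euclidean loop momenta.*

All propagators and form factors are evaluated at points $\zeta=q+\xi$, where $q$ is real and $\xi$ is a bounded linear combination of external momenta. Write $\zeta=u+iv$ with real four-vectors $u,v$, and $\zeta^2=-(b+ik)^2$. Then

$$
2b^2=|\zeta^2|-{\rm Re}\,\zeta^2\le2v^2,\qquad k^2\ge u^2-v^2 .
$$

For external momenta in a compact complex set, all arguments therefore lie in a fixed strip $|b|\le y$. The bounds of Sect. II C give the following behavior at large $q$:

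- Propagators are $O(|q|^{-1})$.
- Meson vertices are $O(|q|^{2-n})$.
- Vertices containing only gauge fields are bounded.
- Meson vertices with attached gauge fields are $O(|q|^{1-n})$.

The last estimate holds because each transport field brings a factor $Y_\mu$, that is, a momentum derivative of the form factor. Higher derivatives are bounded by Cauchy's estimate, and the contact term from $j_M$ is $O(|q|^{-n})$.

Loops with at least two propagators and tadpoles thus both have integrands of order $|q|^{-n}$. These integrands are entire in the external momenta, and the integrals converge locally uniformly since $n>4$. This proves the statement.

Result 2 covers the loops that enter the meson masses, the $\pi$–a$_1$ mixing, $f_\pi$, $\rho\to e^+e^-$, $\pi^0\to\gamma\gamma$ and $\rho\to\pi\pi$. No cut or pole contributions have to be added at any value of the masses. The functions $m(p)$ and $z(p)$ may have poles separately, but the Feynman rules involve only $S$ and the form factors.

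### B. Vector and axial vector poles

The inverse transverse propagators are $G_\rho=1/G_V-\Pi_+$ and $G_{{\rm a}_1}=1/G_V-\Pi_-$, with [5]

$$
\Pi_\pm(p^2)=8N_c\int_qh^2(q)\left\{\sigma_V^+\sigma_V^-\left[\frac{q^2}{3}+\frac{2(p\cdot q)^2}{3p^2}-\frac{p^2}{4}\right]\pm\sigma_S^+\sigma_S^-\right\}. \tag{12}
$$

Superscripts indicate the momenta $q^\pm=q\pm p/2$. For the $\omega$ and the $f_1$ one replaces $(G_V,h)$ by $(G_0,h_0)$ and $(G_5,h_5)$, respectively.

Take $p=(\vec0,iM)$ and $y=M/2$. As the contour is real, $(q^+)^2$ and $(q^-)^2$ are complex conjugates, and

$$
\Pi_\pm(-M^2)=8N_c\int_qh^2(q)\left[w\,|\sigma_V^+|^2\pm|\sigma_S^+|^2\right],\qquad w=q_4^2+\frac{\vec q^{\,2}}{3}+y^2 . \tag{13}
$$

In particular, $\Pi_+>\Pi_-$ for every $M\ge0$.

**Result 3.** *Consider a regular model in which the constants in Eq. (9) satisfy*

$$
C_y\le C\,e^{y^2/L^2}\qquad\text{for some }L>1 . \tag{14}
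$$

*For every $G_V$ with $0<G_V\Pi_+(0)<1$, both $G_\rho(-M^2)$ and $G_{{\rm a}_1}(-M^2)$ have zeros at real $M>0$. The lowest ones satisfy $m_\rho<m_{{\rm a}_1}$. Except for a countable set of couplings, they are simple and give positive wave function normalizations. The same existence statement holds for the $\omega$ and the $f_1$, provided their inverse propagators are positive at $p=0$.*

The condition on $G_V$ only says that the vacuum is stable against a constant vector field. The main step of the proof is the limit

$$
\Pi_-(-M^2)\to+\infty\qquad(M\to\infty), \tag{15}
$$

derived in Appendix A. Both inverse propagators are then positive at $M=0$ and negative at large $M$, so each has a first zero. Since $G_{{\rm a}_1}>G_\rho$, the vector zero comes first.

At a first zero, $Z^{-1}=dG/dp^2=d\Pi/dM^2\ge0$. Equality requires $1/G_V$ to be a critical value of $\Pi$, and a nonconstant entire function has only countably many of these. The isoscalar channels are treated in the same way.

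In the parametrization of Ref. [5], $G_{{\rm a}_1}$ turns back at $M\simeq1250$ MeV before reaching zero. Equation (15) shows that in the present models it must reach zero.

## IV. Explicit parametrizations

### A. Form factors from lattice QCD

The fit of Ref. [5] to the data of Ref. [2] reads

$$
m_*(k)=m_c+\frac{\alpha_m}{1+|k|^3/\Lambda_0^3},\qquad z_*(k)=1-\frac{\alpha_z}{(1+k^2/\Lambda_1^2)^{5/2}}, \tag{16}
$$

with $\alpha_z=0.244\pm0.010$. More generally, let $A_*=1/z_*$ and $B_*=m_*/z_*$ be positive, even, continuously differentiable functions of real $k$ such that, for some $n>4$,

$$
|A_*-1|+\langle k\rangle|A_*'|\le C\langle k\rangle^{-n},\qquad |B_*-m_c|+\langle k\rangle|B_*'|\le C\langle k\rangle^{2-n}. \tag{17}
$$

**Result 4.** *For every $\epsilon>0$ there is an exponent satisfying Eqs. (8), (9) and (14) for which, at all Euclidean momenta,*

$$
|A-A_*|\le\epsilon\langle k\rangle^{-n},\qquad|B-B_*|\le\epsilon\langle k\rangle^{2-n}. \tag{18}
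$$

Define even functions $\chi_{*i}$ of real $k$ by

$$
-\ln(B_*-ikA_*)-\Psi_0(ik)=\chi_{*1}(k)+ik\,\chi_{*2}(k).
$$

Explicitly, the logarithm contributes $-\frac12\ln(B_*^2+k^2A_*^2)$ to $\chi_{*1}$ and $k^{-1}\arctan(kA_*/B_*)$ to $\chi_{*2}$. Both functions are continuously differentiable. By Eqs. (6), (7) and (17), they obey Eq. (9) on the Euclidean axis.

Let $\varphi$ be the Fourier transform of a smooth, real, even function supported in $[-1,1]$, normalized to $\int\varphi=1$. It is entire, and $|\varphi(u+iv)|\le C_Ne^{|v|}\langle u\rangle^{-N}$ for all $N$. For $T\ge1$ set

$$
\chi_i(ik)=\int_{-\infty}^{\infty}dt\;\chi_{*i}(t)\,T\varphi\big(T(k-t)\big). \tag{19}
$$

This defines even entire functions. Using $\langle t\rangle^{-1}\le\langle k-t\rangle/\langle k\rangle$, and moving the derivative onto $\chi_{*i}$, we find that they satisfy Eq. (9) with $C_y\le C(T)\,e^{Ty}$. Thus Eq. (14) holds.

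For real $k$,

$$
|\chi_{*i}(k-t)-\chi_{*i}(k)|\le C\,|t|\langle t\rangle^{n+1}\langle k\rangle^{-n-1},
$$

so that $|\chi_i-\chi_{*i}|\le CT^{-1}\langle k\rangle^{-n-1}$. Equation (10) now gives Eq. (18) for large $T$.

The fit (16) has $n=5$, with $A_*-1\ge c\langle k\rangle^{-5}$ and $B_*-m_c\ge c\langle k\rangle^{-3}$. For small $\epsilon$ the approximating model is therefore regular, and its form factors $f$ and $g$ have uniformly small *relative* errors. By dominated convergence, the couplings (11) and the subtracted quark condensate tend to those of the original fit.

The approximation extends to timelike momenta when the original form factors allow it. Suppose $A_*$ and $B_*$ are holomorphic in a strip $|b|\le y_*$, obey Eq. (17) there, and $B_*-xA_*$ has no zeros in it. Shifting the contour in Eq. (19) gives the same error bound throughout the strip. All loops whose arguments stay inside the strip, such as two-point functions with $M<2y_*$, are then reproduced to any accuracy. This does not apply to Eq. (16), which is not analytic at $k=0$.

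### B. Spin-one masses

The inequality $m_\rho<m_{{\rm a}_1}$ cannot be improved by using Euclidean data on the propagator.

**Result 5.** *Let $J_\rho<J_\omega<J_{{\rm a}_1}<J_{f_1}$ be disjoint bounded open intervals of positive masses, in this order. For every $\epsilon>0$ there is a regular model that reproduces the fit (16) in the sense of Eq. (18), and in which the lightest real pole of each of the four channels is simple, has positive normalization, and lies in the corresponding interval.*

We use the deformation

$$
\Psi(x)\to\Psi(x)+x\,e^{(x^2-y_1^2)/\lambda^2}. \tag{20}
$$

As $\lambda\to0$ it tends to zero, in the sense of Eq. (9), in every strip $|b|\le y<y_1$. It therefore preserves regularity and the lattice fit, and it changes the loops arbitrarily little on compact ranges of $M<2y_1$. On the other hand, for any fixed $M>2y_1$ it drives $\Pi_-(-M^2)$ to $+\infty$, as shown in Appendix A.

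Let us say that a function of $M$ has a *record* in $J$ if, somewhere in $J$, it is positive and exceeds its maximum over $0\le M\le\inf J$. If $\Pi$ has a record in $J$, there is an open range of couplings $G$ for which the first zero of $1/G-\Pi$ lies in $J$. Records survive small uniform perturbations. Starting from a model given by Result 4, we proceed in three steps.

1. At $q=0$ the brackets in Eq. (13) reduce to
$$
K_+=\tfrac12\big[F(y)^2+F(-y)^2\big],\qquad K_-=-F(y)F(-y)<0 .
$$
We apply Eq. (20) with $2y_1\in J_\rho$, and then with $2y_1\in J_\omega$. This gives $K_+$ a record in both intervals.

2. We take $h=h_0=h_5$ to be a Gaussian. As its width tends to zero, $\Pi_\pm/(8N_c\int_qh^2)\to K_\pm$ uniformly for $M\le\sup J_{f_1}$. For a small width, $\Pi_+$ has the two records and $\Pi_-<0$ on this whole range. We choose $G_V$ and $G_0$ so that the $\rho$ and the $\omega$ lie in their intervals.

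3. We apply Eq. (20) with $2y_1\in J_{{\rm a}_1}$, so that $\Pi_-$ first reaches $1/G_V$ in that interval. A last application with $2y_1\in J_{f_1}$ gives $\Pi_-$ a record there, and we choose $G_5$ accordingly.

Finally, a small change of the couplings avoids the countably many critical values.

The intervals may be taken around 775, 783, 1230 and 1280 MeV. The a$_1$ and the $f_1$ are then true poles at their empirical masses. This is a fit and not a prediction. It shows that a prediction for $m_{{\rm a}_1}$ must rest on the assumed shapes of the form factors, in addition to the lattice propagator.

### C. A one-scale model

The simplest choice is $m_c=0$ and $\chi_1=\chi_2=0$. Restoring $\Lambda$, one has

$$
m(p)=p\cot\theta,\qquad z(p)=\frac{e^{-E_1(p^2/\Lambda^2)/2}}{\sin\theta},\qquad\theta=\frac\pi2\,{\rm erf}\frac p\Lambda . \tag{21}
$$

To see that the model is regular, return to $\Lambda=1$. Since $0\le\theta<\pi/2$, we have $B>0$. Moreover,

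$$
p\,\frac{d\ln A}{dp}=-e^{-p^2}\big[1-\sqrt\pi\,m(p)\big].
$$

The function $\theta-\arctan(\sqrt\pi p)$ vanishes at $0$ and at $\infty$. Its derivative has the sign of $1+\pi p^2-e^{p^2}$, which is first positive and then negative. The function is therefore positive, which means $\sqrt\pi\,m(p)<1$. Thus $A$ decreases to 1, and $A>1$. Equation (14) holds trivially, so Result 3 applies.

At zero momentum,

$$
m(0)=\frac{\Lambda}{\sqrt\pi},\qquad z(0)=\frac{e^{\gamma_E/2}}{\sqrt\pi}\simeq0.753 . \tag{22}
$$

The second value contains no parameter, and it agrees with $z_*(0)=0.756\pm0.010$ from Eq. (16). This agreement should not be overrated, since the lattice WFR depends on the gauge and on the renormalization point. In addition, for $m(0)=400$ MeV the mass function (21) falls faster than the fit, so quantitative work requires the terms $\chi_i$.

In this model the transverse poles can be controlled further. In Appendix B we prove that

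$$
\sigma_{V,S}(p^2)=\int_0^\infty d\tau\,w_{V,S}(\tau)\,e^{-\tau p^2},\qquad w_V>0,\quad w_S\ge0, \tag{23}
$$

with densities that decay faster than any exponential. For $h^2=e^{-\eta q^2}$, the Gaussian integration in Eq. (12) gives

$$
\Pi_\pm=\frac{N_c}{2\pi^2}\int_0^\infty\! d\alpha\,d\beta\;\frac{e^{-\nu p^2}}{t^2}\left\{w_V(\alpha)w_V(\beta)\left[\frac1t-\frac{p^2}{4}\Big(1-\frac{(\alpha-\beta)^2}{t^2}\Big)\right]\pm w_S(\alpha)w_S(\beta)\right\}, \tag{24}
$$

where $t=\alpha+\beta+\eta$ and $\nu=\frac14[\alpha+\beta-(\alpha-\beta)^2/t]>0$.

All Taylor coefficients of $\Pi_+$ in the variable $-p^2$ are thus positive, and they exceed those of $\Pi_-$ in modulus. For $p^2>0$, Eq. (24) also gives $\Pi_-\le\Pi_+\le\Pi_+(0)$. For every $G_V$ with $0<G_V\Pi_+(0)<1$ we conclude the following:

- $G_\rho$ has exactly one real zero, and it is simple. Every value $m_\rho>0$ corresponds to exactly one $G_V$.
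- Neither $G_\rho$ nor $G_{{\rm a}_1}$ has any other zero in the complex disc $|p^2|\le m_\rho^2$.
- Neither has a tachyonic zero.

## V. Summary & outlook

We have shown that the vector and axial vector sector of the nonlocal chiral quark model can be formulated with no quark singularities, without changing the action and without giving up the lattice propagator. The WFR, originally introduced to match LQCD, turns out to be necessary for this. The integration prescription and the extrapolations of Ref. [5] are replaced by convergent integrals over real momenta and by actual a$_1$ and $f_1$ poles.

Some limitations should be stated. We have not carried out a numerical fit, so the agreement found in Ref. [5] for the decay widths remains to be tested with these form factors. The absence of quark poles is established at the vacuum values of the mean fields, and it amounts to confinement only in the analytic sense.

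As with other entire propagators, the free behavior does not hold in all complex directions [13]. The loops grow rapidly at large timelike momenta, a problem stressed in Ref. [10], and here the growth is doubly exponential. By Picard's theorem the meson propagators will in general also have complex poles. The model should thus be regarded as a description of the lowest states.

A natural next step is to fit a few terms $\chi_i$ to lattice data, keep $h=g$, and compute $m_{{\rm a}_1}$ together with the a$_1\to\rho\pi$ width.

## Appendix A: Lower bound for the axial vector loop

In Eq. (13) set $(q^+)^2=-x^2$, so that $x^2=y^2-q^2-2iyq_4$. Then $b^2-k^2=y^2-q^2$ and $bk=-yq_4$, from which

$$
\vec q^{\,2}=\frac{(y^2-b^2)(y^2+k^2)}{y^2},\qquad w-|x|^2=\frac23\,\frac{2y^2-k^2}{y^2+k^2}\;\vec q^{\,2}.
$$

In particular $|b|\le y$. Since $2\sigma_S=F(x)+F(-x)$ and $2x\sigma_V=F(x)-F(-x)$, we obtain

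$$
\Pi_-(-4y^2)=8N_c\int_qh^2\left\{\frac23\,\frac{2y^2-k^2}{y^2+k^2}\;\vec q^{\,2}\,|\sigma_V|^2-{\rm Re}\big[F(x)\overline{F(-x)}\big]\right\}. \tag{A1}
$$

For $0<\delta\le y/2$ define

$$
U=\sup_{|b|\le y}|F(x)F(-x)|,\qquad W=\sup_{|b|\le y,\ k^2\ge2y^2}|F(x)|^2,\qquad I=\inf_{|x-y|\le\delta}|F(x)| .
$$

The second term in the braces is at least $-U$. The first is negative only for $k^2>2y^2$. There $\vec q^{\,2}\le y^2+k^2$ shows that its modulus is at most $|x\sigma_V|^2\le W$.

From the positive part we keep only the region $r\le|\vec q|\le2r$, $|q_4|\le r^2/y$, with $r^2=\delta y/7$. Its volume is proportional to $r^5/y$. In it $q^2\le\delta y$ and $|x^2-y^2|\le\delta y$, so the root with $b\ge0$ satisfies $|x-y|\le\delta$. There the coefficient of $|\sigma_V|^2$ is at least $r^2/3$, and $|\sigma_V|\ge(I-U/I)/3y$.

If $I^2\ge U$, and $\delta y$ is small enough that $h^2\ge1/2$ in this region, it follows that

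$$
\Pi_-(-4y^2)\ \ge\ c\,\delta^{7/2}y^{1/2}\,(I-U/I)^2-8N_c\,(U+W)\int_qh^2 . \tag{A2}
$$

The last integral is finite because $n>4$.

*Proof of Eq. (15).* Take $\delta=y^{-2}$ and $y$ large.

For real $x\ge0$, Eq. (6) gives $\Psi_0'\ge c_0e^{x^2}$. Hence $\Psi_0(y)\ge\Psi_0(0)+c_0(e^{y^2}-1)/2y$. In the disc $|x-y|\le\delta$ we have $|\Psi_0'|\le Ce^{y^2}$, while by Eq. (14) the terms $\chi_i$ contribute at most $Cye^{y^2/L^2}$ to $\Psi$. Therefore

$$
\ln I\ge\frac{c_0\,e^{y^2}}{3y}.
$$

Only the even part of $\Psi$ enters $U$. For $|b|\le y$,

$$
-{\rm Re\,Ein}(m_c^2-x^2)\le\sum_{j\ge1}\frac{y^{2j}}{j\,j!}\le\frac{2e^{y^2}}{y^2},
$$

so that $\ln U\le Ce^{y^2}/y^2$.

Finally, Eqs. (7) and (14) give $\ln W\le Ce^{y^2/L^2}$. Both $\ln U$ and $\ln W$ are $o(\ln I)$, and the right-hand side of Eq. (A2) tends to $+\infty$.

*The deformation (20).* Fix $y>y_1$, take $\delta=\lambda^2/10y$, and let $\lambda\to0$.

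The added term is odd, so $U$ does not change. In the region defining $W$ its modulus is at most $|x|e^{-k^2/2\lambda^2}$, so $W$ stays bounded. In the disc $|x-y|\le\delta$ we have $|x^2-y^2|\le\lambda^2/4$, and its real part is at least $c\,e^{(y^2-y_1^2)/\lambda^2}$.

Thus $I$ grows faster than any power of $1/\lambda$, and Eq. (A2) gives $\Pi_-(-4y^2)\to+\infty$.

## Appendix B: Positivity of the proper-time densities

Let $s=p^2$ and $\Lambda=1$. From Eq. (21),

$$
\sigma_V=s^{-1}e^{-E_1(s)/2}\cos\vartheta,\qquad\sigma_S=s^{-1/2}e^{-E_1(s)/2}\sin\vartheta,\qquad\vartheta=\frac\pi2\,{\rm erfc}\sqrt s .
$$

In every half-plane ${\rm Re}\,s\ge-\lambda$, these entire functions behave as

$$
\sigma_V=\frac1s+O(s^{-2}),\qquad\sigma_S=\frac{\sqrt\pi\,e^{-s}}{2s}+O(s^{-2}).
$$

Subtract the leading terms, with $1/s$ replaced by $1/(s+\lambda+1)$, and invert the Laplace transform along ${\rm Re}\,s=-\lambda$. This gives the representation (23), with densities that vanish for $\tau<0$ and are $O(e^{-\lambda\tau})$ for every $\lambda$. They are continuous except for a unit jump of $w_V$ at $\tau=0$ and a jump of $w_S$ at $\tau=1$.

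The odd and even parts of $F'=\Psi_0'F$ read

$$
-2\frac{d\sigma_S}{ds}=\sqrt\pi\,e^{-s}\sigma_V+\frac{1-e^{-s}}{s}\,\sigma_S,\qquad2\frac{d(s\sigma_V)}{ds}=e^{-s}\big(\sigma_V+\sqrt\pi\,\sigma_S\big).
$$

For $\tau>0$ they become

$$
2\tau\,w_S(\tau)=\sqrt\pi\,w_V(\tau-1)+\int_{\tau-1}^{\tau}w_S, \tag{B1}
$$

$$
-2\tau\,w_V'(\tau)=w_V(\tau-1)+\sqrt\pi\,w_S(\tau-1). \tag{B2}
$$

These delay equations are similar to the one for the Dickman function, and we treat them by a standard type of comparison argument.

On $(0,1)$ one has $w_V=1$ and $w_S=0$. On $[1,2]$ one has $w_V=1-\frac12\ln\tau>0$. Moreover, if $w_V\ge0$ up to some point, then $w_S\ge0$ up to one unit further. Indeed, if $-\mu<0$ were the infimum of $w_S$ on that range, Eq. (B1) would give $2\mu\le\mu$. It therefore suffices to prove $w_V>0$.

Suppose that $w_V$ has a first zero $\tau_0$, necessarily with $\tau_0>2$. Then $w_S\ge0$ up to $\tau_0+1$, and by Eq. (B2) $w_V$ decreases strictly on $(\tau_0,\tau_0+1)$. The functions $v=-2^\tau w_V$ and $u=-2^\tau w_S$ satisfy

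$$
2\tau\,u(\tau)=2\sqrt\pi\,v(\tau-1)+\int_0^1dr\,2^r\,u(\tau-r), \tag{B3}
$$

$$
v'(\tau)=v(\tau)\ln2-\frac{v(\tau-1)+\sqrt\pi\,u(\tau-1)}{\tau}. \tag{B4}
$$

Let $[\tau_0,\tau_1]$ be the largest interval starting at $\tau_0$ on which $v$ is nondecreasing, so that $\tau_1\ge\tau_0+1>3$. Assume that $\tau_1$ is finite. Then $v_1=v(\tau_1)>0$ is the maximum of $v$ on $[0,\tau_1]$.

Let $u_1\ge0$ be the supremum of $u$ on the same range. Since $u\le0$ up to $\tau_0+1>3$, Eq. (B3) gives

$$
6u_1\le2\sqrt\pi\,v_1+\frac{u_1}{\ln2},\qquad\text{hence}\qquad\sqrt\pi\,u_1\le1.38\,v_1 .
$$

We now apply Eq. (B4) in two cases:

- If $\tau_1\le\tau_0+2$, then $u(\tau_1-1)\le0$, and $v'(\tau_1)\ge(\ln2-1/3)\,v_1>0$.
- If $\tau_1>\tau_0+2>4$, then $v'(\tau_1)\ge(\ln2-2.38/4)\,v_1>0$.

As $v'$ is continuous for $\tau>2$, both cases contradict the definition of $\tau_1$. Thus $v$ is nondecreasing for all $\tau\ge\tau_0$, and $|w_V|\ge c\,2^{-\tau}$ at large $\tau$. This is incompatible with decay faster than every exponential. Hence $w_V$ has no zero, which proves Eq. (23).
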